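# Non-singular inflation and dark energy cosmologies in modified Gauss-Bonnet theory: no-go theorems beyond isotropy and an exact stable solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when a scalar field with a potential and a Gauss-Bonnet coupling can support a geodesically complete universe without ghost or gradient instabilities. For block-diagonal cosmologies of Bianchi types I–VII we derive an exact Raychaudhuri identity, in which the gradient energy of perturbations replaces the null energy of the scalar. The identity holds in every Horndeski theory and extends the known no-go theorem from isotropic to anisotropic universes. For Gauss-Bonnet theory with flat spatial sections we also remove that theorem's assumption about the asymptotic past. A stable universe that passes through an ordinary expanding phase is past incomplete if it has any shear, or if the kinetic term is quadratic. In the remaining case complete solutions exist. With a quartic kinetic term we give, in closed form, a complete, stable and subluminal isotropic solution that approaches any prescribed expansion history with $-1\le w\le1$, including one with both inflation and late-time acceleration.

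## 1 Introduction

General relativity with a scalar potential can describe both inflation and the present acceleration of the universe. It leaves the beginning unexplained, since an inflating spacetime is geodesically incomplete in the past [1]. The Gauss-Bonnet (GB) term of string effective actions has long been a candidate cure. Antoniadis, Rizos and Tamvakis [2] used it to obtain singularity-free cosmologies. Neupane and Carter [3] added a potential and found exact solutions, presented as non-singular, which describe either accelerating epoch.

The obstacle is stability. Libanov, Mironov and Rubakov [4] and Kobayashi [5] showed that non-singular flat Friedmann-Robertson-Walker (FRW) solutions of Horndeski theories [6], which include GB theory, have a ghost or a gradient instability at some time. The result persists with additional matter [7] and in open universes [8].

This theorem has two gaps. First, it assumes isotropy. Mironov and Shtennikova [9] asked whether it is merely a consequence of that symmetry. Second, it assumes that $\int a\,\mathcal F_T\,dt$ diverges in the past and in the future, where $\mathcal F_T$ is the gradient coefficient of gravitons. Models whose Planck mass vanishes in the past escape in this way [5, 10].

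In this paper we show that anisotropy does not evade the theorem in a large class of homogeneous spacetimes, for any Horndeski theory. We then determine when the second gap can be used by a flat expanding universe in GB theory. In the one case where it can, we construct a single exact solution that has a complete past, inflates, decelerates and accelerates again.

## 2 Action and equations of motion

We set $M_P=1$ and consider

$$
S=\int d^4x\sqrt{-g}\left[\frac R2+P(\sigma,X)+f(\sigma)\,\mathcal G\right]+S_m,\qquad X=-\tfrac12(\nabla\sigma)^2, \tag{2.1}
$$

where $\mathcal G$ is the GB invariant and all functions are smooth. The matter is minimally coupled and obeys the null energy condition (NEC). The string-inspired choice is

$$
P=-\tfrac12\gamma(\sigma)(\nabla\sigma)^2+\zeta(\sigma)(\nabla\sigma)^4-V(\sigma). \tag{2.2}
$$

Ref. [3] takes $\gamma$ constant and omits $\zeta$. Its main solution is $H=H_0e^{-\hat\beta N}\cosh\beta(N-N_t)$, where $N=\ln a$ and $\beta+\hat\beta>0$. If this is followed to $N\to-\infty$, then $H$ diverges after a finite proper time. The solutions of [2] have a regular past and have Bianchi I counterparts [11], but the isotropic ones are known to have unstable tensor modes [12].

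For $\gamma=1$, $\zeta=0$ and general $V$ and $f$, Sberna and Pani [13] excluded stable emergent flat FRW solutions. They assumed subluminal tensor modes and expansions of the background variables in powers of $1/t$ at early times. They also asked whether a more general action changes the conclusion. We shall need neither assumption, and section 5 answers their question.

The metric equation following from (2.1) is

$$
-\tfrac14\,\delta^{\mu\alpha\beta\gamma}_{\nu\lambda\rho\tau}\,C^\lambda_\alpha\,R^{\rho\tau}{}_{\beta\gamma}=T^\mu_\nu,\qquad C^\mu_\nu=\delta^\mu_\nu-8\nabla^\mu\nabla_\nu f, \tag{2.3}
$$

where $T^\mu_\nu$ is the stress tensor of $P$ and of the matter. We take $\sigma=\sigma(t)$ and

$$
ds^2=-dt^2+a(t)^2dx^2+q_{AB}\,dy^Ady^B,\qquad q=e^{xM^T}\bar q(t)\,e^{xM}, \tag{2.4}
$$

with $A,B=2,3$ and $M$ any constant real matrix. We assume that the matter carries no energy flux.

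Every Bianchi type from I to VII occurs for some $M$. The class contains all diagonal models of types I, II, VI$_0$ and VII$_0$, as well as flat and open FRW. Null curves at fixed $y^A$ are geodesics with affine parameter $\int a\,dt$.

For $2\times2$ matrices we write

$$
\tilde A=\operatorname{tr}A-A,\qquad \langle A,B\rangle=\operatorname{tr}(\tilde AB)=\langle B,A\rangle .
$$

We shall use $\tilde AA=\det A$, $\ \langle A,AB\rangle=\langle A,BA\rangle=\det A\operatorname{tr}B$ and $d\det A=\langle A,dA\rangle$. A prime denotes $a^{-1}\partial_x$, and

$$
H_1=\dot a/a,\qquad K=\tfrac12q^{-1}\dot q,\qquad L=\tfrac12q^{-1}q' .
$$

The matrices $K$ and $L$ are self-adjoint with respect to $q$. They depend on $x$ only by conjugation, so all traces are independent of $x$.

With orthonormal indices $0,1$, the curvature components $R^{0A}{}_{0B}$, $R^{1A}{}_{1B}$, $R^{23}{}_{23}$ and $R^{01}{}_{01}$ are, respectively,

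$$
Y=\dot K+K^2,\quad Z=H_1K-L'-L^2,\quad W=\det K-\det L,\quad Y_1=\ddot a/a .
$$

The mixed component $R^{1A}{}_{0B}$ is $-J$ up to transposition, where $J=K'+LK-H_1L$. Since $\dot L=K'-H_1L+2[L,K]$, we have

$$
\dot W=\langle K,Y\rangle-\langle L,J\rangle-W\operatorname{tr}K . \tag{2.5}
$$

Put $\psi=8\dot f$. Then $C^\mu_\nu=\operatorname{diag}(F,G_1,G)$, with

$$
F=1+\dot\psi,\qquad G_1=1+\psi H_1,\qquad G=1+\psi K,
$$

and (2.3) becomes

$$
\rho=G_1W+\langle G,Z\rangle,\qquad -p_1=FW+\langle G,Y\rangle,\qquad \langle G,J\rangle=0, \tag{2.6}
$$

$$
-\tilde T_\perp=FZ+G_1Y+Y_1G . \tag{2.7}
$$

Here $T_\perp$ is the transverse stress. The sum $\rho+p_1=\Pi+\mu$ consists of the scalar part $\Pi=\dot\sigma^2P_X$ and the matter part $\mu\ge0$.

Finally, define $\omega=\psi W$ and $\Omega=\psi Y$. Differentiating $G$ gives

$$
\dot G=\Omega+FK-KG . \tag{2.8}
$$

Similarly $\dot\omega=(F-1)W+\psi\dot W$. We use (2.5), and eliminate $(F-1)W$ with the difference of the first two equations in (2.6). This gives

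$$
\dot\omega=-\Pi-\mu+(H_1-\operatorname{tr}K)\,\omega+\langle K,\Omega\rangle-\psi\langle L,J\rangle-\langle G,Y-Z\rangle . \tag{2.9}
$$

The Appendix shows that (2.8) and (2.9) hold in every Horndeski theory.

## 3 Stability as an energy condition

### 3.1 Stability conditions

Short wavelength perturbations are governed by the second-derivative terms of the linearized equations. Minimally coupled matter does not mix with the metric or with $\sigma$ at this order.

We use the following result of Reall [14], valid on any background of any Horndeski theory. If the wave covector $\xi$ satisfies $C^{-1}(\xi,\xi)\ne0$, the metric perturbation is determined by $\delta\sigma$ up to gauge. The scalar equation then reduces to $\Gamma(\xi)\,\delta\sigma=0$, where $Q(\xi)=C^{-1}(\xi,\xi)\,\Gamma(\xi)$ is a quartic polynomial. One graviton polarization propagates on the cone $C^{-1}(\xi,\xi)=0$. The other mixes with the scalar, and these two modes propagate on $Q=0$. We normalize $\Gamma$ so that it equals $g^{\mu\nu}\xi_\mu\xi_\nu$ for a canonical scalar in Einstein gravity.

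We call a solution *stable* if the kinetic and gradient energies are positive:

$$
F>0,\quad G_1>0,\quad G>0,\quad \Gamma(dt)<0,\quad \Gamma(\xi)>0\ \text{ for spatial }\xi\neq0 . \tag{3.1}
$$

In flat FRW these are the usual four conditions. To interpret the last one more generally, suppose that an isometry reverses $x$, as in all the diagonal models listed above. Then $Q(\nu\,dt+a\,dx)$ is quadratic in $\nu^2$, and the other conditions make its leading coefficient positive. If $\Gamma(dx)<0$, its constant term is negative. One frequency is then imaginary, and the growth rate is proportional to the wavenumber.

We need the gradient coefficient $\Gamma_1\equiv\dot\sigma^2\,\Gamma(a\,dx)$. Let $\delta\sigma=\dot\sigma\pi$, $\ \delta g_{00}=-2\alpha$ and $\delta q=2qz$, and keep only second $x$-derivatives. The components $\delta g_{x\mu}$ drop out and $\delta g_{0A}$ decouples. We have

$$
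\delta Z=-z'',\quad \delta Y_1=-\alpha'',\quad \delta G_1=-\psi\pi'',\quad \delta\mathcal G=-8\left(W\alpha''+\langle Y,z''\rangle\right).
$$

The first equation of (2.6), equation (2.7), and the scalar equation multiplied by $\dot\sigma$ give

$$
\langle G,z''\rangle+\omega\pi''=0,\qquad Fz''+G\alpha''+\Omega\pi''=0,\qquad \Gamma_1\pi''=\Pi\pi''-\omega\alpha''-\langle\Omega,z''\rangle . \tag{3.2}
$$

The first two imply $\alpha''=(F\omega-\langle G,\Omega\rangle)\pi''/(2\det G)$. Hence

$$
\Gamma_1=\Pi-\frac{(F\omega-\langle G,\Omega\rangle)^2-4\det G\det\Omega}{2F\det G}. \tag{3.3}
$$

At instants where $\dot\sigma=0$ both sides vanish.

In flat FRW, $G$ is a number, and we write $\delta=1-1/G$. The same elimination with time derivatives gives $2G\ddot z=-\psi H^2\ddot\pi$. The kinetic coefficient is therefore

$$
\Gamma_0\equiv-\dot\sigma^2\,\Gamma(dt)=\dot\sigma^2(P_X+2XP_{XX})+\tfrac32\delta^2GH^2 . \tag{3.4}
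$$

The standard coefficients of [15] are $\mathcal F_T=F$, $\ \mathcal G_T=G$ and $(\mathcal F_S,\mathcal G_S)=G^2(\Gamma_1,\Gamma_0)/2\Theta^2$, where $2\Theta=H(3G-1)$.

### 3.2 A Raychaudhuri identity

The quantity that generalizes the expansion of a plane light front is

$$
u=\frac{\theta}{a\det G},\qquad \theta=\langle G,K\rangle+\omega . \tag{3.5}
$$

From (2.8) and $\dot K=Y-K^2$ we get

$$
\frac{d}{dt}\langle G,K\rangle=\langle G,Y\rangle+\langle K,\Omega\rangle+2F\det K-\langle G,K\rangle\operatorname{tr}K .
$$

Adding (2.9) gives

$$
\dot\theta=(H_1-\operatorname{tr}K)\,\theta-\mu-E+\big[-\Pi+2\langle K,\Omega\rangle+2F\det K\big], \tag{3.6}
$$

where $E=\langle G,L'+L^2\rangle+\psi\langle L,J\rangle$ contains the spatial curvature.

To simplify $E$, note that $\psi J=G'+L(G-G_1)$. Using $\langle G,L\rangle'=0$ and $L^2=L\operatorname{tr}L-\det L$, we find

$$
E=\langle G,L\rangle\operatorname{tr}L-2G_1\det L .
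$$

The constraint $\langle G,J\rangle=0$, multiplied by $\psi$, reads $\det G\operatorname{tr}L=G_1\langle G,L\rangle$. Since $\langle G,L\rangle=\det G\operatorname{tr}(G^{-1}L)$, it follows that

$$
E=G_1\det G\ \operatorname{tr}\big[(G^{-1}L)^2\big]. \tag{3.7}
$$

To simplify the bracket in (3.6), introduce

$$
U=G^{-1}(\Omega+FK),\qquad \Delta=(\operatorname{tr}U)^2-4\det U .
$$

Then

$$
F\omega-\langle G,\Omega\rangle=F\theta-\det G\operatorname{tr}U,\qquad \det G\det U=\det\Omega+F\langle K,\Omega\rangle+F^2\det K .
$$

When $\Pi$ is eliminated with (3.3), the bracket becomes

$$
-\Gamma_1-\frac{F\theta^2}{2\det G}+\theta\operatorname{tr}U-\frac{\Delta\det G}{2F}.
$$

By (2.8), $\operatorname{tr}U-\operatorname{tr}K=d(\ln\det G)/dt$. The terms linear in $\theta$ are therefore absorbed by passing to $u$, and we obtain

$$
\boxed{\;a\dot u=-\frac12a^2Fu^2-\frac{\Delta}{2F}-G_1\operatorname{tr}\big[(G^{-1}L)^2\big]-\frac{\Gamma_1+\mu}{\det G}\;} \tag{3.8}
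$$

For $G>0$, both $U$ and $G^{-1}L$ are similar to self-adjoint matrices, so their eigenvalues are real. The shear term $\Delta$ is the squared difference of the eigenvalues of $U$. Thus *every term on the right of (3.8) is non-positive on a stable solution*, however strongly the scalar violates the NEC.

In Einstein gravity (3.8) is the null Raychaudhuri equation. In flat FRW, where $u=2\Theta/a\mathcal G_T^2$, it is the relation $\mathcal F_S=a^{-1}\frac{d}{dt}(a\mathcal G_T^2/\Theta)-\mathcal F_T$ on which [4, 5] rest.

## 4 General solutions

### 4.1 Homogeneous solutions of types I–VII

On a stable solution $\dot u\le-\frac12aFu^2$. If $u(t_0)>0$, then $u\ge u(t_0)$ at all earlier times. Integrating $d(1/u)/dt\ge aF/2$ gives

$$
\int_t^{t_0}aF\,dt\le\frac{2}{u(t_0)}\qquad(t<t_0). \tag{4.1}
$$

If $u(t_0)<0$, the integral towards the future is bounded in the same way.

Suppose that the integral diverges at both ends. Then $u\equiv0$, and each term of (3.8) vanishes. In particular $L=0$ and $\Gamma_1=0$, so $\sigma$ is constant by (3.1). It follows that $C^\mu_\nu$ is a constant multiple of $\delta^\mu_\nu$, that $\theta\propto\operatorname{tr}K$, and that $U=K$. Now $\theta=\Delta=0$ gives $K=0$.

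The NEC in a transverse direction then reads $\ddot a\le0$. A positive concave function whose integral diverges at both ends must be defined on the whole line, and so is constant. We have proved the following.

**Result 1.** *In any Horndeski theory, consider a solution of the form (2.4) that is stable at all times, with matter that obeys the NEC and carries no energy flux. If $\int aF\,dt$ diverges in both the past and the future, the solution is Minkowski space with constant $\sigma$. In particular, every other stable solution with $\inf F>0$ is null geodesically incomplete.*

This answers the question of [9] for the class (2.4). The anisotropy may be arbitrarily large, $\theta$ may pass through zero, and superluminal propagation is allowed.

Result 1 leaves open the possibility that $F$ becomes small in the past. We now examine this for the action (2.1).

### 4.2 Flat solutions with shear

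Take a Bianchi I metric with scale factors $a_i$, and matter with isotropic pressure. Write $G_i=1+\psi H_i$ and $h_i=H_i/G_i$. The identity (3.8) applies along each axis, with

$$
\theta_1=H_2+H_3+3\psi H_2H_3=\tfrac12\big[H_2(3G_3-1)+H_3(3G_2-1)\big],
$$

$$
a_1u_1=h_2+h_3+\psi h_2h_3, \tag{4.2}
$$

and cyclic permutations. Suppose that at one time $t_0$

$$
H_i>0,\qquad G_i>\tfrac13\qquad(i=1,2,3). \tag{4.3}
$$

This holds whenever the universe expands in all directions and the GB correction is small. Suppose also that the solution is stable for $t\le t_0$. Then $u_i\ge\bar u_i\equiv u_i(t_0)>0$ throughout the past.

Equality of the three pressures in (2.6) and (2.7) gives the first integrals (cf. [16])

$$
a_1a_2a_3\,G_k\,(H_i-H_j)=\text{const},\qquad \{i,j,k\}=\{1,2,3\}. \tag{4.4}
$$

We may therefore label the axes so that $H_1\le H_2\le H_3$ at all times. Non-zero shear means that

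$$
c\equiv a_1a_2a_3G_2(H_3-H_1)>0 .
$$

The rate $H_2$ cannot vanish, because that would give $\theta_3=H_1\le0$. Hence $H_3\ge H_2>0$, and $a_3$ is increasing. We bound $\int a_3\,dt$ separately on the sets where $\psi\ge0$ and $\psi<0$.

Where $\psi\ge0$, the inequality $\theta_3>0$ implies $H_1>-H_2$, so $H_3-H_1\le2H_3$. We also have $1\le G_2\le G_3$, $\ h_1\le h_2\le h_3$ and $0\le\psi h_3<1$. Equation (4.2) then gives $a_1\bar u_1\le3h_3$ and $a_2\bar u_2\le3h_3$. Consequently

$$
c\le\frac{18\,a_3(t_0)}{\bar u_1\bar u_2}\,H_3^3 .
$$

Thus $H_3\ge H_{\min}\equiv[c\,\bar u_1\bar u_2/18a_3(t_0)]^{1/3}$ on this set. Since $a_3dt=da_3/H_3$, the set contributes at most $a_3(t_0)/H_{\min}$.

Where $\psi<0$, we have $G_3<1$ and

$$
\frac{d}{dt}(-a_3\psi)=a_3(2-G_3-F)\ge a_3(1-F).
$$

The function $\max(-a_3\psi,0)$ is non-negative and locally Lipschitz, and its derivative vanishes almost everywhere outside this set. Integrating its derivative and using (4.1), we see that the set contributes at most $a_3(t_0)|\psi(t_0)|+2/\bar u_3$. Altogether, for all $t<t_0$,

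$$
\int_t^{t_0}a_3\,dt\le a_3(t_0)\left(\frac1{H_{\min}}+|\psi(t_0)|\right)+\frac2{\bar u_3}. \tag{4.5}
$$

### 4.3 Flat solutions without shear

If the $H_i$ agree at $t_0$, they always agree, by (4.4). In this case

$$
u=\frac{H(3G-1)}{aG^2},\qquad \rho=3GH^2,\qquad \Pi+\mu=H^2(G-F)-2G\dot H . \tag{4.6}
$$

Assume again (4.3) and stability for $t\le t_0$. Since $u>0$, continuity gives $H>0$ and $G>1/3$ throughout the past. In particular $-2<\delta<1$.

Now let $P_{XX}=0$, which means $\zeta=0$ in (2.2). The function $\gamma(\sigma)$ may have either sign. By (3.4), absence of ghosts requires $\Pi\ge-\frac32\delta^2GH^2$. Then (4.6) gives $\dot H/H^2\le\frac12+\frac34\delta^2$. The variables $r=a/H$ and $g=a\psi=(G-1)r$ therefore obey

$$
\dot r\ge a\left(\tfrac12-\tfrac34\delta^2\right),\qquad \dot g=a\,(G+F-2). \tag{4.7}
$$

Consider the positive, locally Lipschitz function

$$
I=r+\tfrac14\max(g,0)+3\max(-g,0).
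$$

There are three cases.

- For $G>1$, we have $\dot I/a\ge\frac14(G-3\delta^2)\ge\frac14$, because $G^2\ge3(G-1)$.
- For $\frac13<G<1$, we have $\dot I/a\ge\frac12-3+3(2-G-F)\ge\frac12-3F$.
- Almost everywhere on the set $G=1$, we have $\dot I/a=\dot r/a\ge\frac12$.

Hence $\dot I\ge a(\frac14-3F)$ almost everywhere. With (4.1) this gives

$$
\int_t^{t_0}a\,dt\le4I(t_0)+\frac{24}{u(t_0)} . \tag{4.8}
$$

The bounds (4.5) and (4.8) prove our second result.

**Result 2.** *Consider a Bianchi I solution of (2.1), with matter of isotropic pressure obeying the NEC. Suppose that it satisfies (4.3) at one time and is stable up to that time. It is past null incomplete if either*

*(a) its shear is non-zero, for arbitrary $P$ and $f$; or*

*(b) $P=\gamma(\sigma)X-V(\sigma)$, for arbitrary $\gamma$, $V$ and $f$.*

Nothing is assumed about asymptotic behaviour or propagation speeds. Case (b) contains the action of [3]. No potential and coupling in that action can make such a universe both complete and stable.

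## 5 Non-singular inflation and cosmological perturbations

### 5.1 An exact solution

Result 2 leaves only isotropic solutions with $P_{XX}\ne0$. We now show that the quartic term in (2.2) suffices. We omit matter and reconstruct the Lagrangian from the solution, as in [17].

Let $H_*(N)>0$, with $N=\ln a\in\mathbb R$, be any smooth expansion history satisfying

$$
0\le\epsilon_*\equiv-\frac{d\ln H_*}{dN}\le3 .
$$

This is the range $-1\le w\le1$, and $H_*$ may well begin with a big bang. Put $s=1+\epsilon_*\in[1,4]$. For a constant $\ell>0$, define

$$
\lambda=\frac{a}{a+\ell H_*},\qquad\text{so that}\qquad\frac{d\lambda}{dN}=s\lambda(1-\lambda).
$$

The variable $\lambda$ increases from 0 to 1. Our solution is

$$
G=2-\lambda,\qquad H=\frac{2\lambda G^2}{3G-1}\,H_*=\frac{2a\,G^2(G-1)}{\ell\,(3G-1)},\qquad\psi=\frac{G-1}{H}. \tag{5.1}
$$

It has $u=2(G-1)/\ell$ and $a\psi=\ell(3G-1)/2G^2$. The second relation in (4.7), which is kinematic, gives

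$$
F=\lambda\left[1+s\,\frac{(G-1)^2(3G-2)}{G(3G-1)}\right]. \tag{5.2}
$$

Set $\sigma=N$ and $n=G-F-2G\,d\ln H/dN$. Choose the functions in the action to be

$$
\gamma=n-4\delta^2,\qquad\zeta=\frac{\delta^2}{H^2},\qquad V=H^2\left(3G-\frac n2-\delta^2\right),\qquad\frac{df}{d\sigma}=\frac{G-1}{8H^2}. \tag{5.3}
$$

They are smooth for all real $\sigma$. Since $\dot\sigma=H$, we find $8\dot f=\psi$ and

$$
\rho=\tfrac12\gamma H^2+3\zeta H^4+V=3GH^2,\qquad\Pi=\gamma H^2+4\zeta H^4=nH^2 .
$$

These are the metric equations in (4.6). The scalar equation follows from the Bianchi identity, because $\dot\sigma\neq0$.

As $N\to-\infty$ we have $H/a\to8/5\ell$, so

$$
a\simeq\frac{5\ell}{8|t|}\qquad(t\to-\infty). \tag{5.4}
$$

The null affine parameter $\int a\,dt$ therefore diverges in the past. So does the proper time $\int a\,dt/\sqrt{a^2+k^2}$ along a timelike geodesic with comoving momentum $k$ per unit mass. Towards the future $a$ increases and $H\le\frac85H_*$ is bounded, so both integrals diverge there too.

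Both $H$ and $d\ln H/dN$ are bounded on the whole line, and hence so is the curvature. There is no conflict with [1], since the expansion rate averaged over the whole past vanishes.

### 5.2 Stability of perturbations

We have $1<G<2$, and $F>0$ by (5.2). Moreover,

$$
G-F>(G-1)\left[2-s\lambda(1-\lambda)\right]>0 ,
$$

so the tensor speed satisfies $0<c_T^2=F/G<1$.

The scalar gradient coefficient follows from (3.8), with $\dot u=-s\lambda Hu$:

$$
\frac{\Gamma_1}{H^2}=\frac{\lambda(3G-1)}{2G^3}\Big\{\epsilon_*\big[2G^3-(G-1)^2(3G-2)\big]+(G-1)(4G-G^2-2)\Big\}. \tag{5.5}
$$

For $1<G<2$ we have $(G-1)^2(3G-2)<G^3/2$ and $4G-G^2-2>1$. Hence $\Gamma_1>0$ at all times.

For the kinetic coefficient, we write (3.3) as

$$
\Gamma_1/H^2=(1-\delta^2)\,n+\tfrac32\delta^2(2G-F).
$$

Since $\Gamma_1>0$ and $0<\delta<\frac12$, this implies $n>-2$. Equation (3.4) gives $\Gamma_0/H^2=n+8\delta^2+\frac32\delta^2G$. Therefore

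$$
\frac{\Gamma_0-\Gamma_1}{H^2}=\delta^2\left[8+n-\tfrac32(G-F)\right]>3\delta^2>0 . \tag{5.6}
$$

There is no ghost, and $0<c_s^2=\Gamma_1/\Gamma_0<1$.

Define $N_g$ by $\lambda(N_g)=\frac12$. It can be placed arbitrarily early by the choice of $\ell$. For $N>N_g$ we have $1-\lambda<e^{-(N-N_g)}$. By (5.1)–(5.3), the quantities $H/H_*-1$, $\ G-1$, $\ 1-c_T^2$, $\ \zeta H^2$ and $\gamma-2\epsilon_*$ are all $O(1-\lambda)$.

**Result 3.** *For every smooth flat expansion history $H_*$ with $-1\le w\le1$, the theory (2.1), (2.2), (5.3) has the exact solution (5.1). This solution is causally geodesically complete and has bounded curvature. It is stable and subluminal at all times, with $1<\mathcal G_T<2$. After $N_g$ it approaches the history $H_*$ of a minimally coupled scalar in Einstein gravity, with corrections of order $e^{-(N-N_g)}$.*

In contrast to the examples of [5, 10], the effective Planck mass stays bounded away from zero.

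One can also keep $\gamma$ constant, as in [3]. Take $\gamma=-1$ and $\sigma=\sqrt3N$, with the same $f$ as a function of $N$, and

$$
\zeta=\frac{3+n}{36H^2},\qquad V=H^2\left[3G-\tfrac34(n+1)\right].
$$

Then $\rho$, $\Pi$ and $\Gamma_1$ are unchanged, and

$$
\frac{\Gamma_0-\Gamma_1}{H^2}=6+(2+\delta^2)n-\tfrac32\delta^2(G-F)>\tfrac34 .
$$

The same geometry is again a stable, subluminal solution, although the quartic term now remains important at late times.

### 5.3 Inflation and late-time acceleration

As an example of (5.3), take

$$
H_*^2=H_\Lambda^2+\left[\frac{e^{\frac32\arctan N}}{H_I^2}+\frac1{Ae^{-4N}+Be^{-3N}}\right]^{-1}, \tag{5.7}
$$

with positive constants satisfying $A\sim H_I^2$, $\ B\ll A$ and $H_\Lambda^2\ll B^4/A^3$. Here $\epsilon_*$ is a weighted mean of $0$, $\ \frac34(1+N^2)^{-1}$, $\ 2$ and $\frac32$, so Result 3 applies.

Choose $N_g=-100$. The universe emerges from the phase (5.4) and inflates until $N\simeq0$. It then expands with $w\simeq\frac13$, later with $w\simeq0$, and finally tends to de Sitter space.

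For modes leaving the horizon at $N=-60$, the corrections to Einstein gravity are of order $e^{-40}$. The usual leading-order slow-roll formulae give

$$
n_s\simeq1-2\epsilon_*-\frac{d\ln\epsilon_*}{dN}\simeq0.966,\qquad \frac{\mathcal P_T}{\mathcal P_S}\simeq16\epsilon_*\simeq0.003 .
$$

The observed amplitude fixes $H\simeq6\times10^{-6}$ at that time. These values lie within the Planck and BICEP/Keck limits [18]. They reflect the choice (5.7), and any other slow-roll history can be completed in the same way. After inflation $1-c_T^2<2e^{-100}$, far inside the bound from GW170817 [19].

## 6 Conclusions

The identity (3.8) shows that stability acts as an energy condition in anisotropic cosmology. It extends the no-go theorem of Horndeski theory to all spacetimes of the form (2.4).

In GB theory it gives more. A flat universe that passes through an ordinary expanding phase can be both complete and stable only if it has no shear and the Lagrangian is non-linear in $X$. With a quartic term such universes exist, and one exact solution can contain both inflation and dark energy.

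These results have limits:

- Stability here means the absence of ghost and gradient instabilities.
- Incompleteness need not mean divergent curvature.
- We have not treated tilted matter, metrics with $g_{xA}\neq0$, or Bianchi types VIII and IX. Type IX is a true exception, as closed de Sitter space shows.
- In section 5 the scalar supplies all the energy, and reheating is not modelled.
- In that solution both sound speeds tend to zero in the infinite past. Result 1 forces $\int aF\,dt$ to converge there, so gravitons see an incomplete effective geometry in the sense of [7]. We have not computed the strong coupling scale.
- By Result 2, the complete and stable past does not survive the addition of shear.

## Appendix: General Horndeski theory

Sections 3.2 and 4.1 used the relations (2.8), (2.9) and (3.2), the constraint $\langle G,J\rangle=0$, and the fact that $G-G_1=\psi(K-H_1)$. We derive these for any Horndeski theory whose functions are smooth along the solution.

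Write the variation of the action without matter as $\int\sqrt{-g}\,(-\frac12\mathcal E^{\mu\nu}\delta g_{\mu\nu}+\mathcal S\,\delta\sigma)$. Put $v_\mu=\nabla_\mu\sigma$ and $\Phi_{\mu\nu}=\nabla_\mu\nabla_\nu\sigma$. By [6], $\mathcal E^\mu_\nu$ is the sum of two parts. The first is the left side of (2.3), with

$$
C^\mu_\nu=c_0\delta^\mu_\nu+c_1v^\mu v_\nu-b\,\Phi^\mu_\nu .
$$

The second is a combination of generalized Kronecker deltas contracted with copies of $\Phi^\alpha_\beta$ and at most one copy of $v^\alpha v_\beta$. All coefficients depend only on $\sigma$ and $X$.

On the background, $C=\operatorname{diag}(F,\ c_0+\psi H_1,\ c_0+\psi K)$ with $\psi=b\dot\sigma$. This defines $F$, $G_1$ and $G$, and gives $G-G_1=\psi(K-H_1)$. We also define

$$
w_0=\frac{\partial\mathcal E^0_0}{\partial\Phi^1_1},\qquad\tilde w=\frac{\partial\mathcal E_\perp}{\partial\Phi^1_1},\qquad \varpi=\frac{\partial\mathcal S}{\partial\Phi^1_1},
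$$

and set $\omega=\dot\sigma w_0$, $\ \Omega=\dot\sigma w$ and $\Pi=\dot\sigma^2\varpi$. With $\delta\sigma=\chi$, the terms containing two $x$-derivatives are

$$
\delta\mathcal E^0_0=w_0\chi''+\langle G,z''\rangle,\quad\delta\tilde{\mathcal E}_\perp=w\chi''+Fz''+G\alpha'',\quad\delta\mathcal S=\varpi\chi''-w_0\alpha''-\langle w,z''\rangle . \tag{A.1}
$$

The last expression follows from the first two by the symmetry of the second variation of the action. This gives (3.2).

Now let $\sigma$ and $q$ depend arbitrarily on $t$ and $x$, and consider the block $\mathcal E^a_b$ with $a,b\in\{0,1\}$. By antisymmetry, each Kronecker delta contains at most one further upper and one further lower index from $\{0,1\}$. By the symmetry $y^A\to-y^A$, these two indices belong to the same factor. The block therefore equals $k+\tilde{\mathcal M}$, with

$$
\mathcal M^a_b=-\langle G,\mathcal R^a_b\rangle+w_0\Phi^a_b+l\,v^av_b .
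$$

Here $\mathcal R^a_b$ is the matrix $R^{aA}{}_{bB}$ and $G=c_0-b\Phi_\perp$. The scalars $k$, $w_0$ and $l$ depend only on $\sigma$, $X$, $\Phi_\perp$ and $W$. In particular, $\mathcal E^1_1$ contains no second $x$-derivatives, and

$$
\mathcal E^1_0=-\langle G,J\rangle-w_0\Phi_{10}-l\,\sigma'\dot\sigma . \tag{A.2}
$$

On the background the absence of flux gives $\langle G,J\rangle=0$, while

$$
\mu=\mathcal E^1_1-\mathcal E^0_0=-\langle G,Y-Z\rangle-w_0(\ddot\sigma-H_1\dot\sigma)-l\dot\sigma^2 . \tag{A.3}
$$

Diffeomorphism invariance implies $\nabla_\mu\mathcal E^\mu_\nu+\mathcal Sv_\nu=0$ for all fields, whether or not they solve the equations. Its time component is

$$
\dot{\mathcal E}^0_0+(H_1+\operatorname{tr}K)\mathcal E^0_0+(\mathcal E^1_0)'+\mathcal E^1_0\operatorname{tr}L-H_1\mathcal E^1_1-\operatorname{tr}(K\mathcal E_\perp)+\dot\sigma\mathcal S=0 . \tag{A.4}
$$

We linearize (A.4) with perturbations of order $(x-x_0)^2$ and evaluate at $x=x_0$. Only terms with two $x$-derivatives survive. Note that $\partial_t$, acting on the factor $a^{-2}$ in a double prime, gives $-2H_1$.

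First perturb only $q$. Then $\delta K=\dot z+2[K,z]$ and $\delta L=z'+2[L,z]$. Since $G$ commutes with $K$, equation (A.2) gives

$$
\delta\mathcal E^1_0=-\langle G,(\dot z)'+z'K-H_1z'\rangle
$$

up to terms without $x$-derivatives. In (A.4) the terms in $(\dot z)''$ cancel. Using (A.1) and $\langle G,z''\tilde K\rangle=\langle KG,z''\rangle$, we are left with

$$
\langle\dot G+KG-FK-\Omega,\ z''\rangle=0 .
$$

The first entry is self-adjoint and $z''$ is an arbitrary self-adjoint matrix, so (2.8) follows.

Next perturb only $\sigma$, by a time-independent $\chi(x)$. Then $\delta X=0$, $\ \delta\Phi_{10}=-H_1\chi'$ and $\delta\Phi_\perp=L\chi'$. Hence

$$
\delta\mathcal E^1_0=\big(b\langle L,J\rangle+H_1w_0-l\dot\sigma\big)\chi'+O(\chi).
$$

The coefficient of $\chi''$ in (A.4) gives

$$
\dot w_0+w_0\operatorname{tr}K+b\langle L,J\rangle-l\dot\sigma-\langle K,w\rangle+\dot\sigma\varpi=0 .
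$$

Multiplying by $\dot\sigma$ and eliminating $l\dot\sigma^2$ with (A.3), we obtain (2.9). Thus (3.8) and Result 1 hold in every Horndeski theory.
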